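\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\title{On four-manifolds dominated by products and circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the closed oriented four-manifolds that receive a map of non-zero degree from a direct product, with no assumption on their geometry or fundamental group. They are the rationally inessential manifolds and three further families, modelled on products with a circle, on products of surfaces, and on symmetric squares of surfaces. We also classify the four-manifolds dominated by circle bundles. Circle bundles dominate all rationally inessential manifolds in every dimension, whereas products do so only up to dimension four.
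\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A closed oriented manifold dominates another one of the same dimension if it maps to it with non-zero degree. Gromov~\cite{Gr} raised the problem of deciding which manifolds are dominated by products of manifolds of positive dimension. The known obstructions involve the class
$$
\alpha(N)=c_*[N]\in H_n(\pi_1(N);\Q)\ ,
$$
where $c\colon N\to B\pi_1(N)$ is the classifying map of the $n$-manifold $N$. One calls $N$ rationally essential if $\alpha(N)\neq 0$. Kotschick and L\"oh~\cite{KL} proved that if such a manifold is dominated by a product, then two commuting infinite subgroups of $\pi_1(N)$ generate a subgroup of finite index.

In dimension three the problem was solved by Kotschick and Neofytidis~\cite{KN}, using the prime decomposition and the Seifert fiber space theorem. Their answer is that a three-manifold is dominated by a product, respectively by a circle bundle, precisely when it is rationally inessential or is finitely covered by a manifold of the type in question. In dimension four, Neofytidis treated simply connected manifolds~\cite{N1} and manifolds with a Thurston geometry~\cite{N2}. A general four-manifold has no geometric decomposition, and its fundamental group can be any finitely presented group. The following examples show that the answer must also take a different form.

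\begin{ex}\label{ex:sym}
The symmetric square $\Sym^2\Sigma_g$ of a surface of genus $g\geq 2$ is a closed four-manifold with a branched double covering by $\Sigma_g\times\Sigma_g$. Its fundamental group is $H_1(\Sigma_g;\Z)=\Z^{2g}$, see~\cite{Ma}. If $\omega_0\in\Lambda^2\Z^{2g}$ is the image of $[\Sigma_g]$, then $2\alpha(\Sym^2\Sigma_g)=\omega_0\wedge\omega_0\neq 0$. For $g=2$ one obtains a blown-up four-torus.
\end{ex}

\begin{ex}
Let $Y$ be a hyperbolic three-manifold. The manifolds $S^1\times Y$ and $(S^1\times Y)\#\CP^2$ have the same fundamental group and the same class $\alpha$. We will see that no product dominates the second one.
\end{ex}

Our main result is a complete solution of the problem in dimension four.

\begin{thm}\label{t:products}
A closed, oriented, connected four-manifold $N$ is dominated by a product if and only if at least one of the following holds:
\begin{enumerate}
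\item $N$ is rationally inessential,
\item $\chi(N)=0$ and $\pi_1(N)$ is virtually $G\times\Z$ for some group $G$,
\item $\pi_1(N)$ is virtually $\pi_1(F_1)\times\pi_1(F_2)$ for closed aspherical surfaces $F_1$ and $F_2$,
\item $N$ has a finite covering $N'$ with $\pi_1(N')=\Z^{2g}$, $g\geq 3$, such that $\alpha(N')$ is a non-zero multiple of $\omega\wedge\omega$ for a non-degenerate $\omega\in\Lambda^2\Q^{2g}$.
\end{enumerate}
More precisely, $N$ is dominated by some $S^1\times Y$ if and only if {\rm (1)} or {\rm (2)} holds. A rationally essential $N$ is dominated by a product of two surfaces if and only if {\rm (3)} or {\rm (4)} holds.
\end{thm}

Thus, among the many groups that satisfy the condition of~\cite{KL}, products of surfaces can only reach those that already occur in the obvious examples and in Example~\ref{ex:sym}. The reason is a duality argument in an infinite covering of $N$, which leads to Bowditch's cohomological characterization of surface groups~\cite{Bo}. In the other direction, dominant maps have to be found for targets about which almost nothing is known. We construct them first with values in the second Postnikov stage of $N$, and then compress them into $N$.

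The same methods settle the case of circle bundles, trivial or not.

\begin{thm}\label{t:bundles}
A closed, oriented, connected four-manifold $N$ is dominated by a circle bundle if and only if
\begin{enumerate}
\item either $N$ is rationally inessential, or
\item $\chi(N)=0$, and there are a finite covering $N'$ and a central element $z\in\pi_1(N')$ of infinite order such that $\alpha(N')$ maps to zero in $H_4(\pi_1(N')/\langle z\rangle;\Q)$.
\end{enumerate}
\end{thm}

The condition on $\alpha(N')$ is automatic if the quotient group has finite rational homological dimension, see Subsection~\ref{ss:dim}.

In dimensions three and four, then, rationally inessential manifolds are dominated both by products and by circle bundles. We determine how far each of these two statements extends.

\begin{thm}\label{t:high}
Let $n\geq 2$.
\begin{enumerate}
\item A closed, oriented, connected $n$-manifold is rationally inessential if and only if it is dominated by a circle bundle through a map that is null-homotopic on the fibers.
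\item All rationally inessential $n$-manifolds are dominated by products if and only if $n\leq 4$.
\end{enumerate}
\end{thm}

The first part is a geometric form of a theorem of Goodwillie~\cite{Go} on free loop spaces. The homological step in its proof was used by Zhou~\cite{Zh} in the symplectic topology of cotangent bundles. The counterexamples in the second part are explicit.

Section~\ref{s:pre} relates rational essentialness to the Postnikov decomposition of a four-manifold. For rationally essential targets, we prove the necessity of our conditions in Section~\ref{s:obstr} and their sufficiency in Section~\ref{s:constr}. Section~\ref{s:iness} deals with rationally inessential targets and finishes the proofs of the three theorems. Section~\ref{s:final} contains some consequences, one of them for algebraic surfaces.

\section{Rational essentialness for four-manifolds}\label{s:pre}

Manifolds are closed, oriented and connected unless we say otherwise, and circle bundles are principal. The latter is no restriction, as one may pass to a double covering. Homology and cohomology have rational coefficients when no others are displayed. Until the last part of Section~\ref{s:iness}, $N$ is a four-manifold, not necessarily smooth, and we write
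$$
\pi=\pi_1(N)\ ,\qquad V=\pi_2(N)\ ,\qquad V_\Q=V\otimes\Q\ ,\qquad \alpha=\alpha(N)\ .
$$
Rational essentialness is unaffected by passing to finite coverings. A map of non-zero degree to $N$ lifts to a $\pi_1$-surjective map to a finite covering of $N$.

For commuting subgroups $\Gamma_1,\Gamma_2$ of a group $\Gamma$, multiplication induces the Pontryagin product $H_p(\Gamma_1)\otimes H_q(\Gamma_2)\to H_{p+q}(\Gamma)$, denoted $x\cdot y$. We use the same letter for a group element and its class in $H_1$. If $\Gamma$ is abelian, then $H_*(\Gamma)$ is the exterior algebra of $\Gamma\otimes\Q$.

The classifying map induces isomorphisms on $H_1$ and $H^1$ with all local coefficients. Poincar\'e duality therefore gives:

\begin{lem}\label{l:dual}
\begin{enumerate}
\item For any $\pi$-module $A$, a class $k\in H^3(\pi;A)$ pulls back to zero on $N$ if and only if $k\cap c_*[N]=0$ in $H_1(\pi;A)$. Here $[N]$ is the integral fundamental class.
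\item The image of $H_3(N)\to H_3(\pi)$ consists of the classes $\eta\cap\alpha$ with $\eta\in H^1(\pi)$.
\end{enumerate}
\end{lem}

Let $j\colon N\to B$ be the second Postnikov stage of $N$. The map $j$ is $3$-connected, and $B$ fibers over $B\pi$ with fiber $K(V,2)$ and $k$-invariant $k\in H^3(\pi;V)$. A map to $B\pi$ lifts to $B$ exactly when it pulls $k$ back to zero. In particular $k\cap c_*[N]=0$.

The next lemma is a version of a standard argument in the homotopy classification of four-manifolds, compare~\cite{HK,BB}.

\begin{lem}\label{l:compress}
Assume that $j_*[N]\neq 0$ in $H_4(B)$. Let $X$ be a smooth four-manifold and $g\colon X\to B$ a $\pi_1$-surjective map with $g_*[X]=d\,j_*[N]$ in $H_4(B;\Z)$, where $d\neq 0$. Then $X$ dominates $N$.
\end{lem}
\begin{proof}
Regard $j$ as an inclusion. As $(B,N)$ is $3$-connected, there is a single obstruction to deforming $g$ into $N$. It lies in
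$$
H^4(X;\pi_4(B,N))\cong H_0(\pi;\pi_4(B,N))\cong H_4(B,N;\Z)\ ,
$$
where we have used duality, $\pi_1$-surjectivity and the Hurewicz theorem. Under these isomorphisms it is the image of $g_*[X]$, which is zero. The resulting map $X\to N$ has degree $d$ because $j_*[N]$ has infinite order.
\end{proof}

In degrees $0,\dots,4$ the rational homology of $K(V,2)$ is $\Q$, $0$, $V_\Q$, $0$, $\Sym^2V_\Q$. The last group is spanned by the classes of maps $S^2\times S^2\to K(V,2)$. Let $\Phi\subset H_4(B)$ be its image.

\begin{lem}\label{l:kernel}
If $N$ is rationally essential and $\pi$ has one end, then $\Phi$ is the kernel of $H_4(B)\to H_4(\pi)$.
\end{lem}
\begin{proof}
We compare the Serre spectral sequences of $N$ and $B$ over $B\pi$. Since $H_3(\widetilde N)\cong H^1(\pi;\Q\pi)=0$, the rows $1$ and $3$ vanish in both, and $j$ is an isomorphism on the rows $0$ and $2$. So in both cases $E^\infty_{2,2}$ is the cokernel of the same differential $H_5(\pi)\to H_2(\pi;V_\Q)$. For $N$ this term vanishes, since $H_4(N)$ injects into $H_4(\pi)$. Hence for $B$ only $E^\infty_{4,0}$ and $E^\infty_{0,4}$ remain in total degree four.
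\end{proof}

Maps defined on circle bundles are conveniently described by loop spaces. For a connected space $Z$ and $z\in\pi_1(Z)$ let $L=L_zZ$ be the component of the free loop space $LZ$ containing $z$, and let $L_{hS^1}$ be its Borel construction for the rotation of loops. There are homomorphisms, defined over $\Z$,
$$
\sigma\colon H_{n-1}(L)\longrightarrow H_n(Z)\ ,\qquad \rho\colon H_{n-1}(L_{hS^1})\longrightarrow H_n(Z)\ .
$$
The first is the cross product with $[S^1]$ followed by the evaluation $S^1\times L\to Z$. The second is the transfer $H_{n-1}(L_{hS^1})\to H_n(L)$ in the Gysin sequence, followed by evaluation at the base point of the circle. The class of a map $Y\to L$ is sent by $\sigma$ to the class of its adjoint $S^1\times Y\to Z$. A map $Y\to L_{hS^1}$ induces a circle bundle $E\to Y$ and a map $E\to L\to Z$, and $\rho$ sends the class of $Y$ to that of $E$. The image of $\sigma$ is contained in the image of $\rho$.

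\begin{lem}\label{l:loops}
Assume that $j_*[N]\neq 0$ in $H_4(B)$, and let $z\in\pi$ be such that $\pi_1(L_zB)\to\pi$ is onto. If $j_*[N]$ is in the image of $\sigma$ for $L_zB$, then $N$ is dominated by some $S^1\times Y$. If it is in the image of $\rho$, then $N$ is dominated by a circle bundle.
\end{lem}
\begin{proof}
Some non-zero multiple of $j_*[N]$ is the image of an integral class, with equality holding in $H_4(B;\Z)$. Represent this class by a map from a connected three-manifold $Y$. Choose finitely many loops in $L_zB$ whose images generate $\pi$. For each of them add a summand $S^1\times S^2$ to $Y$, mapped by projection onto that loop. This does not change the homology class, and it makes the map from the total space to $B$ $\pi_1$-surjective. Now apply Lemma~\ref{l:compress}.
\end{proof}

\section{Rationally essential targets: obstructions}\label{s:obstr}

We begin with circle bundles, which include the products with a one-dimensional factor. For the basic facts on $L^2$-homology we refer to~\cite{Lu}.

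\begin{prop}\label{p:circleobs}
Let $N$ be rationally essential, let $E\to Y$ be a circle bundle, and let $f\colon E\to N$ be $\pi_1$-surjective of degree $d\neq 0$. Then the image $z\in\pi$ of the fiber is central of infinite order, $\alpha$ maps to zero in $H_4(\pi/\langle z\rangle)$, and $\chi(N)=0$. If the bundle is trivial, then $\pi$ is virtually $G\times\Z$.
\end{prop}
\begin{proof}
The fiber is central in $\pi_1(E)$, so $z$ is central. The map $E\to B(\pi/\langle z\rangle)$ factors up to homotopy through the three-manifold $Y$, so the image of $\alpha$ vanishes. If $z$ had finite order, then $\pi\to\pi/\langle z\rangle$ would be a rational homology equivalence, contradicting $\alpha\neq 0$.

Let $\widehat E$ be the covering of $E$ with group $\pi$. The circle action lifts to an equivariant homotopy from the identity of $\widehat E$ to the deck transformation $z$. Hence $z$ acts trivially on the reduced $L^2$-homology of $\widehat E$. This homology embeds equivariantly in a finite sum of copies of $\ell^2\pi$, where $z$ fixes no non-zero vector, and so it vanishes. By duality $C_*(\widetilde N;\Q)$ is an equivariant chain homotopy retract of $C_*(\widehat E;\Q)$. Thus all $L^2$-Betti numbers of $N$ vanish, and $\chi(N)=0$.

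Suppose that $E=S^1\times Y$, and let $\beta\in H_3(\pi)$ be the image of $[Y]$. Then $d\alpha=z\cdot\beta$, and $z\cdot\alpha=0$ because $z\cdot z=0$. By Lemma~\ref{l:dual} we have $\beta=\eta\cap\alpha$ for some $\eta\in H^1(\pi)$. The cap product with $\eta$ is a derivation for the Pontryagin product, so
$$
0=\eta\cap(z\cdot\alpha)=\pm\eta(z)\,\alpha\pm z\cdot\beta=(\pm\eta(z)\pm d)\,\alpha\ .
$$
Therefore $\eta(z)\neq 0$. The image of $\eta\colon\pi\to\Q$ is infinite cyclic, and $\ker(\eta)\times\langle z\rangle$ has finite index in $\pi$.
\end{proof}

The rest of this section is devoted to products of surfaces.

\begin{prop}\label{p:surfobs}
A rationally essential four-manifold dominated by a product of two surfaces satisfies {\rm (3)} or {\rm (4)} of Theorem~\ref{t:products}.
\end{prop}

We may assume that the dominant map $f\colon\Sigma_1\times\Sigma_2\to N$ is $\pi_1$-surjective. Let $\Gamma_i\subset\pi$ be the image of $\pi_1(\Sigma_i)$, and let $\alpha_i\in H_2(\Gamma_i)$ be the image of $[\Sigma_i]$. The $\Gamma_i$ commute and generate $\pi$, and $\alpha_1\cdot\alpha_2=\deg(f)\,\alpha\neq 0$. The subgroup $C=\Gamma_1\cap\Gamma_2$ is central. Set
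$$
G_1=\pi/\Gamma_2=\Gamma_1/C\ ,\qquad G_2=\pi/\Gamma_1=\Gamma_2/C\ .
$$
These groups are finitely presented, because the $\Gamma_i$ are finitely generated. So $\pi/C=G_1\times G_2$ is finitely presented, and the central subgroup $C$ is finitely generated.

For $\gamma_i\in\Gamma_i$ the classes $\gamma_1\cdot\alpha_2$ and $\alpha_1\cdot\gamma_2$ come from $3$-cycles in $\Sigma_1\times\Sigma_2$. Lemma~\ref{l:dual} shows that
\begin{equation}\label{eq:U}
\gamma_1\cdot\alpha_2\ ,\ \ \alpha_1\cdot\gamma_2\ \in\ U:=\{\eta\cap(\alpha_1\cdot\alpha_2)\mid\eta\in H^1(\pi)\}\ .
\end{equation}

We use the following theorem of Bowditch~\cite{Bo}: \emph{if $G$ is finitely presented and $H^2(G;\Q G)$ has a one-dimensional $G$-invariant subspace, then $G$ is virtually the fundamental group of a closed aspherical surface.} Spectral sequence arguments of the following kind are familiar from Hillman's work~\cite{Hi}.

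\begin{lem}\label{l:planar}
The group $G_1$ is finite, or has two ends, or is virtually the fundamental group of a closed aspherical surface. In the last case $z\cdot\alpha_2=0$ in $H_3(\Gamma_2)$ for all $z\in C$. The same holds with the indices exchanged.
\end{lem}
\begin{proof}
Assume that $G_1$ is infinite, and write $R=\Q G_1$. Let $\widehat N$ be the covering of $N$ with fundamental group $\Gamma_2$. Then $f$ lifts to a $G_1$-equivariant map $\widehat\Sigma_1\times\Sigma_2\to\widehat N$, where $\widehat\Sigma_1$ is a connected covering of $\Sigma_1$. The image $v\in H_2(\widehat N)$ of $[\Sigma_2]$ is therefore fixed by $G_1$. It is non-zero, since it maps to $\alpha_2\in H_2(\Gamma_2)$. The module $H_1(\widehat N)=H_1(\Gamma_2)$ has finite dimension $r$, and $G_1$ acts trivially on it because $\Gamma_1$ centralizes $\Gamma_2$.

Consider the universal coefficient spectral sequence of right $R$-modules
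$$
E_2^{p,q}=\Ext^p_R(H_q(\widehat N),R)\ \Longrightarrow\ H^{p+q}(N;R)\cong H_{4-p-q}(\widehat N)\ .
$$
As $R$ has no non-zero invariant elements, $E_2^{0,0}=E_2^{0,1}=0$. It follows that
\begin{equation}\label{eq:H3}
H_3(\widehat N)\cong H^1(G_1;R)\ ,
\end{equation}
and that $H_2(\widehat N)$ has a filtration whose three quotients are $H^2(G_1;R)$, a submodule of $H^1(G_1;R)^r$, and a submodule of $\Hom_R(H_2(\widehat N),R)$. The last module has no non-zero invariant elements, since these would take values in the invariants of $R$. The existence of $v$ thus implies that $H^1(G_1;R)$ or $H^2(G_1;R)$ contains a non-zero invariant element. In the second case Bowditch's theorem applies.

In the first case recall that $H^1(G_1;R)$ is the module of locally constant functions on the space of ends, modulo constants. We obtain a non-constant function $\varphi$ such that every $g\varphi-\varphi$ is constant. Comparing maxima shows that $\varphi$ is invariant. A group with infinitely many ends acts minimally on its space of ends, so $G_1$ has two ends.

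Finally, a virtual surface group has one end, and then $H_3(\widehat N)=0$ by~\eqref{eq:H3}. An element $z\in C$ is the image of a loop in $\Sigma_1$ that lifts to a loop in $\widehat\Sigma_1$. The product of this lift with $\Sigma_2$ gives a $3$-cycle in $\widehat N$ representing $z\cdot\alpha_2$, which is therefore zero.
\end{proof}

For abelian groups we need some linear algebra. The support of $\omega\in\Lambda^2H$ is the smallest subspace $S$ with $\omega\in\Lambda^2S$. If $\omega\neq 0$, then the vectors $\gamma$ with $\gamma\wedge\omega=0$ form the two-dimensional support of $\omega$ when $\omega$ is decomposable, and the zero subspace otherwise.

\begin{lem}\label{l:linear}
Let $H$ be a rational vector space of dimension $r\geq 5$ which is the sum of two subspaces $H_1$, $H_2$ of codimension at most one. Let $\alpha_1,\alpha_2\in\Lambda^2H$ with $a=\alpha_1\wedge\alpha_2\neq 0$. If $H_1\wedge\alpha_2$ and $H_2\wedge\alpha_1$ are contained in $U=\{\eta\cap a\mid\eta\in H^*\}$, then $\alpha_1$ and $\alpha_2$ are proportional and non-degenerate.
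\end{lem}
\begin{proof}
Let $S_i$ be the support of $\alpha_i$. Suppose that $\eta\cap a=0$ for some $\eta\neq 0$. Then $\eta\cap U=0$, and by symmetry we may assume that $\eta$ does not vanish on $H_1$. For every $\gamma\in H_1$ with $\eta(\gamma)=1$ we get
$$
0=\eta\cap(\gamma\wedge\alpha_2)=\alpha_2-\gamma\wedge(\eta\cap\alpha_2)\ .
$$
So $\gamma\wedge\alpha_2=0$. These $\gamma$ span $H_1$, which contradicts $\dim H_1\geq 4$. Hence $a$ does not lie in the fourth exterior power of a proper subspace. In particular $S_1+S_2=H$. Moreover $r\geq 6$, because all $4$-vectors in a five-dimensional space are decomposable.

Next suppose that $\alpha_1$ is decomposable. Then $U$ maps to zero in $\Lambda^3(H/S_1)$. The image of $\alpha_2$ in $\Lambda^2(H/S_1)$ is non-zero because $a\neq 0$, but it is annihilated by the image of $H_1$, which has dimension at least $r-3\geq 3$. This is impossible. So neither $\alpha_i$ is decomposable, and the wedge product with $\alpha_i$ is injective on $H$.

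Now $H_1\wedge\alpha_2$ and $H_2\wedge\alpha_1$ are subspaces of dimension at least $r-1$ in $U$, and $\dim U=r$. Their intersection has dimension at least $r-2\geq 4$. This gives a four-dimensional subspace $P\subset H$ and a linear map $\psi\colon P\to H$ with
$$
\gamma\wedge\alpha_2=\psi(\gamma)\wedge\alpha_1\qquad\text{for all }\gamma\in P\ .
$$
It follows that $\gamma\wedge\psi(\gamma)\wedge\alpha_i=0$ for $i=1,2$. If $\gamma\wedge\psi(\gamma)\neq 0$, then $\alpha_i=\gamma\wedge v_i+\psi(\gamma)\wedge w_i$ for some $v_i,w_i$. As $\alpha_i$ is not decomposable, $S_i$ is then four-dimensional and contains $\gamma$. If there is one such $\gamma$, then they form a non-empty Zariski open subset of $P$, and so $S_1=P=S_2$. This contradicts $S_1+S_2=H$.

Therefore $\psi$ is multiplication by a scalar $\lambda$. Since $\alpha_2-\lambda\alpha_1$ is annihilated by $P$, it vanishes. Finally $S_1=S_2=H$.
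\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:surfobs}]
We are free to replace each $\Gamma_i$ by a finite index subgroup containing $C$, passing to the corresponding coverings of the $\Sigma_i$ and of $N$. This does not change $C$. By Lemma~\ref{l:planar} we may thus assume that each $G_i$ is trivial, infinite cyclic, or the fundamental group of an oriented aspherical surface.

Suppose first that both $G_i$ are cyclic. Then the $\Gamma_i$ are abelian, and so is $\pi$. Its rank $r$ is at least four since $\alpha\neq 0$. If $r=4$, then (3) holds. If $r\geq 5$, then by~\eqref{eq:U} Lemma~\ref{l:linear} applies to $H=\pi\otimes\Q$ and $H_i=\Gamma_i\otimes\Q$. We obtain (4) for the covering that corresponds to a torsion-free subgroup of finite index.

Now suppose that $G_1=\pi_1(F)$ is a surface group. We claim that $\alpha_1$ has non-zero image in $H_2(F)$. Otherwise Ganea's exact sequence~\cite{Ga}
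$$
H_1(\Gamma_1)\otimes H_1(C)\longrightarrow H_2(\Gamma_1)\longrightarrow H_2(G_1)\longrightarrow H_1(C)
$$
would express $\alpha_1$ as a linear combination of classes $\gamma\cdot z$ with $z\in C$. Lemma~\ref{l:planar} would then give $\alpha_1\cdot\alpha_2=0$.

The claim shows that the last map of the sequence vanishes. So the class in $H^2(F;C)\cong C$ of the central extension $\Gamma_1$ has finite order, and it vanishes on a finite covering of $F$. Passing to this covering we may assume that
$$
\Gamma_1=\pi_1(F)\times C\ ,\qquad \pi=\pi_1(F)\times\Gamma_2\ .
$$
In the K\"unneth decomposition of $H_2(\Gamma_1)$, the component of $\alpha_1$ in $H_2(F)$ is $t[F]$ with $t\neq 0$.

If $G_2$ is also a surface group, then Lemma~\ref{l:planar} gives $z\cdot\alpha_1=0$ in $H_3(\Gamma_1)$ for all $z\in C$. The component of this class in $H_2(F)\otimes H_1(C)$ is $t[F]\otimes z$, so $C$ is finite. By the argument just given for $\Gamma_1$, the group $\Gamma_2$ is virtually the product of $C$ and a surface group. Thus (3) holds.

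If $G_2$ is cyclic, then $\Gamma_2$ is abelian. Put $A=\Gamma_2\otimes\Q$, so that $0\neq\alpha_2\in\Lambda^2A$. The subspace $C\otimes\Q$ has codimension at most one in $A$ and is therefore non-zero. By Lemma~\ref{l:planar} it annihilates $\alpha_2$, so $\alpha_2$ is decomposable. For $\gamma\in\Gamma_2$, \eqref{eq:U} provides an $\eta$ with $\alpha_1\cdot\gamma=\eta\cap(\alpha_1\cdot\alpha_2)$. Comparing the components in $H_2(F)\otimes A$ yields $\gamma=\pm(\eta|_A)\cap\alpha_2$. So $A$ is the support of $\alpha_2$ and has dimension two. Hence $\pi$ is virtually $\pi_1(F)\times\Z^2$, and (3) holds again.
\end{proof}

\section{Rationally essential targets: constructions}\label{s:constr}

We now prove the converses of Propositions~\ref{p:circleobs} and~\ref{p:surfobs}. For the first we have to know the second homotopy group of $N$. The $L^2$-argument below is taken from~\cite[Chapter~3]{Hi}.

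\begin{lem}\label{l:structure}
Let $N$ be rationally essential with $\chi(N)=0$. Let $z\in\pi$ be central of infinite order, and put $G=\pi/\langle z\rangle$. Then
\begin{enumerate}
\item $\pi$ has one end, and $z$ acts trivially on $V$,
\item $V_\Q$ is a finitely generated projective $\Q G$-module, and $H^2(G;V_\Q)=0$,
\item $H_i(\pi)=0$ for $i\geq 5$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $G$ is neither finite nor virtually free, as otherwise $H_4(\pi)$ would vanish. For $R=\Z$ or $\Q$ the spectral sequence of the extension gives isomorphisms of right modules
\begin{equation}\label{eq:shift}
H^i(\pi;R\pi)\cong H^{i-1}(G;RG)\ .
\end{equation}
In particular $H^1(\pi;\Q\pi)=0$, so $\pi$ has one end. There is also the usual exact sequence
\begin{multline}\label{eq:ev}
0\to H^2(\pi;R\pi)\to H^2(N;R\pi)\xrightarrow{\ \mathrm{ev}\ }\Hom_\pi(V,R\pi)\\
\to H^3(\pi;R\pi)\to H^3(N;R\pi)=0\ .
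\end{multline}

Since $\pi$ has infinite center, the $L^2$-Betti numbers of $N$ vanish in degrees $0$ and $1$ by~\cite{CG}, and in degrees $3$ and $4$ by duality. As $\chi(N)=0$, so does the remaining one. A compactly supported $2$-cocycle on $\widetilde N$ is therefore a limit of $\ell^2$-coboundaries, and it vanishes on all cycles. This means that $\mathrm{ev}=0$. Up to exchanging left and right actions, duality and~\eqref{eq:shift} now give
$$
V\cong H^2(N;\Z\pi)\cong H^1(G;\Z G)\ ,\qquad V_\Q\cong H^1(G;\Q G)\ .
$$
So $z$ acts trivially on $V$. It follows that $\Hom_\pi(V,\Q\pi)=0$, and then $H^2(G;\Q G)=0$ by~\eqref{eq:ev} and~\eqref{eq:shift}.

By Dunwoody's accessibility theorem~\cite{Du}, the finitely presented group $G$ acts cocompactly and without inversions on a tree $T$, with finite edge stabilizers and with finitely generated vertex stabilizers having at most one end. Some vertex stabilizer is infinite, because $G$ is not virtually free. Let $P_1=C_1(T;\Q)$, and let $P_0$ be the quotient of $C_0(T;\Q)$ by the span of the vertices with infinite stabilizer. Both are finitely generated projective $\Q G$-modules. The boundary map $P_1\to P_0$ is onto, since $T$ is connected, and so it splits. The Mayer--Vietoris sequence identifies $H^1(G;\Q G)$ with the cokernel of the dual map
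$$
\Hom_G(P_0,\Q G)\longrightarrow\Hom_G(P_1,\Q G)\ .
$$
Hence $V_\Q$ is finitely generated projective. Together with $H^2(G;\Q G)=0$ this proves (2).

For $p\geq 2$ we have $H_p(\pi;\Q G)=H_p(\langle z\rangle)=0$, and therefore $H_p(\pi;V_\Q)=0$. The spectral sequence of $N\to B\pi$ has only the rows $0$ and $2$. For $i\geq 5$ it embeds $H_i(\pi)$ in $H_{i-3}(\pi;V_\Q)=0$.
\end{proof}

\begin{prop}\label{p:circlecon}
Let $N$, $z$ and $G$ be as in Lemma~\ref{l:structure}. If $\alpha$ maps to zero in $H_4(G)$, then $N$ is dominated by a circle bundle. If $\pi=G\times\langle z\rangle$, then $N$ is dominated by some $S^1\times Y$.
\end{prop}
\begin{proof}
If $\pi=G\times\langle z\rangle$, then $H_4(G)$ embeds in $H_5(\pi)=0$. So in both cases $\alpha$ maps to zero in $H_4(G)$. We regard $q\colon B\pi\to BG$ as a circle bundle, and write $\tau$ for the transfer in the Gysin sequences of this bundle and of its pullbacks. Then $\alpha=\tau(\beta)$ for some $\beta\in H_3(G)$.

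Consider the exact sequence
$$
H^3(G;V)\xrightarrow{\ q^*\ }H^3(\pi;V)\xrightarrow{\ q_!\ }H^2(G;V)\ .
$$
As $G$ is finitely presented, $H^2(G;V)\otimes\Q$ embeds in $H^2(G;V_\Q)=0$. So $q_!k$ has finite order $m$. If we replace $z$ by $z^m$, then $q_!k$ is replaced by $m$ times its pullback to $\pi/\langle z^m\rangle$, and the rational homology of $G$ does not change. In the product case we pass instead to the covering of $N$ with fundamental group $G\times\langle z^m\rangle$, which also multiplies $q_!k$ by $m$. Thus we may assume that $k=q^*\bar k$ with $\bar k\in H^3(G;V)$.

Let $\bar B\to BG$ be the fibration with fiber $K(V,2)$ and $k$-invariant $\bar k$. We can take for $B$ the pullback of the circle bundle $q$ to $\bar B$. In the product case $B=S^1\times\bar B$. The orbits of the circle action define an equivariant section $B\to L_zB$ of the evaluation map. In particular $\pi_1(L_zB)\to\pi$ is onto. The induced map $\bar B\simeq B_{hS^1}\to(L_zB)_{hS^1}$ shows that $\tau(H_3(\bar B))$ lies in the image of $\rho$. In the product case it lies in the image of $\sigma$.

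In $H_1(\pi;V_\Q)$ we have $\tau(\bar k\cap\beta)=\pm k\cap\alpha=0$. The kernel of $\tau$ on $H_0(G;V_\Q)$ is a quotient of $H_2(G;V_\Q)$, which is zero by projectivity. Hence $\bar k\cap\beta=0$. This is the only differential on $\beta$ in the spectral sequence of $\bar B\to BG$, so $\beta$ lifts to a class $\bar\beta\in H_3(\bar B)$. By Lemma~\ref{l:kernel},
$$
j_*[N]-\tau(\bar\beta)\in\Phi\ .
$$

In view of Lemma~\ref{l:loops} it remains to show that $\Phi$ is contained in $\sigma(H_3(L_zB))$. The part of $B$ over a point of $BG$ is $S^1\times K(V,2)$. Since $T^4$ dominates $S^2\times S^2$, the space $\Phi$ is spanned by the classes of maps $g\colon S^1\times T^3\to K(V,2)$. The map
$$
S^1\times T^3\longrightarrow S^1\times K(V,2)\subset B\ ,\qquad (t,y)\longmapsto(t,g(t,y))
$$
represents the same rational class as $g$, because $H_3(K(V,2))=0$. It sends the circles $S^1\times\{y\}$ to loops in $L_zB$, as required.
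\end{proof}

For products of surfaces we use two ways of increasing the genus. The first removes torsion from the $k$-invariant. Let $p_m\colon\#_m\Sigma\to\Sigma$ be the $\pi_1$-surjective map of degree $m$ obtained by pinching the connected sum to a wedge and mapping each summand by the identity.

\begin{lem}\label{l:torsion}
Let $X=\Sigma_1\times\Sigma_2$ be a product of aspherical surfaces, $A$ a local system on $X$, and $\kappa\in H^3(X;A)$ a class with $m\kappa=0$. Then $(p_m\times p_m)^*\kappa=0$.
\end{lem}
\begin{proof}
Give $\Sigma_a$, for $a=1,2$, the standard cell structure with one vertex $v_a$ and one $2$-cell $s_a$. The surface $\#_m\Sigma_a$ then has one vertex $v_a$, copies $e^{(1)},\dots,e^{(m)}$ of each edge $e$ of $\Sigma_a$, and one $2$-cell $s_a'$. In the cellular chain complex with coefficients in $\Z\pi_1(\Sigma_a)$ we have $\partial s_a'=\sum_i(\partial s_a)^{(i)}$. The map $p_m$ sends $e^{(i)}$ to $e$ and $s_a'$ to $ms_a$.

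Represent $\kappa$ by a cocycle, and choose a cochain $h$ with $\delta h=m\kappa$. Define a $2$-cochain $h'$ on the product of the connected sums by
\begin{gather*}
h'(s_1'\times v_2)=h(s_1\times v_2)\ ,\qquad h'(v_1\times s_2')=h(v_1\times s_2)\ ,\\
h'(e_1^{(i)}\times e_2^{(l)})=\begin{cases}h(e_1\times e_2)&\text{if }i=l\ ,\\ 0&\text{if }i\neq l\ ,\end{cases}
\end{gather*}
for all edges $e_a$ of $\Sigma_a$. Then
$$
\delta h'(s_1'\times e_2^{(l)})=h(\partial s_1\times e_2)+h(s_1\times\partial e_2)=m\kappa(s_1\times e_2)\ ,
$$
which is the value of $(p_m\times p_m)^*\kappa$ on this cell. The same computation applies to the cells $e_1^{(i)}\times s_2'$.
\end{proof}

The second operation adjusts the homology class.

\begin{lem}\label{l:handles}
There is a $\pi_1$-surjective map
$$
(\Sigma_1\#T^2)\times(\Sigma_2\#T^2)\longrightarrow(\Sigma_1\times\Sigma_2)\vee(S^2\times S^2)
$$
sending the fundamental class to $[\Sigma_1\times\Sigma_2]+[S^2\times S^2]$.
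\end{lem}
\begin{proof}
After pinching both connected sums it suffices to define the map on $(\Sigma_1\vee T^2)\times(\Sigma_2\vee T^2)$. On $\Sigma_1\times\Sigma_2$ take the identity. Project $\Sigma_1\times T^2$ to $\Sigma_1\times\{*\}$, and $T^2\times\Sigma_2$ to $\{*\}\times\Sigma_2$. On $T^2\times T^2$ use
$$
((s,t),(s',t'))\longmapsto(s\wedge s',t\wedge t')\in(S^1\wedge S^1)\times(S^1\wedge S^1)\ .
$$
This last map is constant on $T^2\vee T^2$, so the four pieces fit together. It has degree one for a suitable orientation, and the two projections contribute nothing to $H_4$.
\end{proof}

\begin{prop}\label{p:surfcon}
A rationally essential four-manifold satisfying {\rm (3)} or {\rm (4)} of Theorem~\ref{t:products} is dominated by a product of two surfaces.
\end{prop}
\begin{proof}
After replacing $N$ by a finite covering, we claim that there is a four-manifold $S$ with $\pi_1(S)=\pi$ such that $\alpha(S)$ is a non-zero multiple of $\alpha$, together with a $\pi_1$-surjective dominant map to $S$ from a product $X$ of aspherical surfaces. In case (3) take $X=S=F_1\times F_2$, with the $F_i$ oriented. In case (4) note that all non-degenerate elements of $\Lambda^2\Q^{2g}$ are equivalent under $GL_{2g}(\Q)$. So there is an embedding of $\Z^{2g}$ in $\pi$, with image of finite index, which sends the class $\omega_0$ of Example~\ref{ex:sym} to a multiple of $\omega$. Pass to the covering defined by the image, and take $X=\Sigma_g\times\Sigma_g$ and $S=\Sym^2\Sigma_g$.

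Some non-zero multiple of $c_*[S]\in H_4(\pi;\Z)$ is an integer multiple of $c_*[N]$. Since $k\cap c_*[N]=0$, Lemma~\ref{l:dual} applied to $S$ shows that the pullback of $k$ to $S$, and hence to $X$, has finite order. By Lemma~\ref{l:torsion} we may replace $X$ by another product on which $k$ vanishes. We thus obtain a $\pi_1$-surjective map $g\colon X\to B$ such that $g_*[X]$ projects to a non-zero multiple of $\alpha$.

The group $\pi$ has one end, so Lemma~\ref{l:kernel} gives $g_*[X]-d\,j_*[N]\in\Phi$ for a rational number $d\neq 0$. Composing $g$ with $p_m\times\mathrm{id}$ for a suitable $m$, we can arrange that $d$ is an integer and that
$$
g_*[X]+\sum_{i=1}^l(g_i)_*[S^2\times S^2]=d\,j_*[N]\qquad\text{in }H_4(B;\Z)
$$
for some maps $g_i\colon S^2\times S^2\to B$. Applying Lemma~\ref{l:handles} $l$ times, we represent the left hand side by a $\pi_1$-surjective map from a product of two surfaces. This product dominates $N$ by Lemma~\ref{l:compress}.
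\end{proof}

\section{Rationally inessential targets}\label{s:iness}

\begin{prop}\label{p:iness}
For every rationally inessential four-manifold $N$ there is a three-manifold $Y$ such that $S^1\times Y$ dominates $N$.
\end{prop}
\begin{proof}
The connected sum $N\#\CP^2$ is rationally inessential and dominates $N$. So we may assume that some class in $H^2(N)=H^2(B)$ has non-zero square on $N$, and hence that $j_*[N]\neq 0$. Let $L$ be the space of null-homotopic free loops in $B$. It contains the constant loops, so $\pi_1(L)\to\pi$ is onto. By Lemma~\ref{l:loops} it suffices to show that $j_*[N]\in\sigma(H_3(L))$. Note that $\Phi\subset\sigma(H_3(L))$, since $\Phi$ is spanned by the classes of maps from $T^4$ to the simply connected space $K(V,2)$.

Let $K$ be the $2$-skeleton of $B\pi$, and let $B_K$ be the part of $B$ over $K$. The class $j_*[N]$ vanishes in $H_4(\pi)$, and the term $E^2_{3,1}$ of the spectral sequence of $B\to B\pi$ is zero. So $j_*[N]$ comes from $H_4(B_K)$. Modulo the image of the fiber, $H_4(B_K)$ embeds in $H_2(K;V_\Q)$.

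The $k$-invariant vanishes on $K$. We may therefore take $B_K=\widetilde K\times_\pi K(V,2)$, where $K(V,2)$ is a topological abelian group on which $\pi$ acts by automorphisms. The bundle of based loop spaces
$$
D=\widetilde K\times_\pi\Omega K(V,2)
$$
maps to $L$, and its fiber is a $K(V,1)$. In the spectral sequence of $D\to K$, the only possible differential on $E^2_{2,1}$ is
$$
d^2\colon H_2(K;V_\Q)\longrightarrow H_0(K;\Lambda^2V_\Q)\ .
$$
Fiberwise multiplication by $2$ acts by $2$ on the source and by $4$ on the target, so $d^2=0$. Thus $H_3(D)$ maps onto $H_2(K;V_\Q)$.

The evaluation $S^1\times D\to B_K$ is a map over $K$. On the fibers it induces the suspension isomorphism $H_1(K(V,1))\to H_2(K(V,2))$. Consequently $\sigma(H_3(D))$ and the image of the fiber together span $H_4(B_K)$. This proves that $j_*[N]\in\sigma(H_3(L))+\Phi=\sigma(H_3(L))$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:products} and~\ref{t:bundles}]
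Rationally inessential manifolds are dominated by trivial circle bundles, by Proposition~\ref{p:iness}. For rationally essential manifolds, Propositions~\ref{p:circleobs} and~\ref{p:circlecon}, applied to finite coverings, characterize domination by circle bundles and by products $S^1\times Y$. Propositions~\ref{p:surfobs} and~\ref{p:surfcon} do the same for products of two surfaces. Every four-dimensional product is of one of these two kinds.
\end{proof}

We turn to arbitrary dimensions. Let $u$ denote the Euler class in the rational $S^1$-equivariant cohomology. Goodwillie's theorem~\cite[Theorem~IV.2.1 and Section~V]{Go} says that \emph{a $2$-connected map $Z\to Z'$ of connected CW complexes induces an isomorphism}
$$
H^*((LZ')_{hS^1})[u^{-1}]\longrightarrow H^*((LZ)_{hS^1})[u^{-1}]\ .
$$

\begin{proof}[Proof of Theorem~\ref{t:high}\,(1)]
If a dominant map from a circle bundle to the $n$-manifold $N$ is null-homotopic on the fibers, then its composition with $c$ factors up to homotopy through the base. Hence $\alpha(N)=0$.

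Conversely, assume that $\alpha(N)=0$. The constant loops give an inclusion $N\times\CP^\infty\subset(LN)_{hS^1}$. We claim that $[N]\times[\mathrm{pt}]$ is zero in $H_n((LN)_{hS^1})$. Let $\xi$ be any class in $H^n((LN)_{hS^1})$. Since $c$ is $2$-connected, there is an $l$ such that $u^l\xi$ is the pullback of a class $\xi'$ on $(LB\pi_1(N))_{hS^1}$. Then
$$
\langle\xi,[N]\times[\mathrm{pt}]\rangle=\pm\langle u^l\xi,[N]\times[\CP^l]\rangle=\pm\langle\xi',\alpha(N)\times[\CP^l]\rangle=0\ ,
$$
which proves the claim.

Let $L\subset LN$ be the component of the constant loops. By the Gysin sequence, $[N]\in H_n(L)$ is the transfer of a class $y\in H_{n-1}(L_{hS^1})$, and so $\rho(y)=[N]$. By Thom's theorem~\cite{Th}, a non-zero multiple of $y$ is represented by a closed oriented manifold, possibly disconnected. The induced circle bundle over one of its components maps to $N$ with non-zero degree. Its fibers map to loops that belong to $L$.
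\end{proof}

For $n=2$ the only rationally inessential manifold is the sphere, which is dominated by the torus. The case $n=3$ is proved in~\cite{KN}, and the case $n=4$ is Proposition~\ref{p:iness}. The second part of Theorem~\ref{t:high} is therefore a consequence of the next result, in which $T^l_0$ denotes the $l$-torus with an open ball removed.

\begin{prop}\label{p:five}
For $n\geq 5$ the $n$-manifold $N=\partial(T^3_0\times T^{n-2}_0)$ is rationally inessential and is not dominated by any product.
\end{prop}
\begin{proof}
Put $Z=T^3_0\times T^{n-2}_0$, $T=T^3\times T^{n-2}$ and $W=T^3\vee T^{n-2}\subset T$. Collapsing the boundaries of the two factors of $Z$ gives a map $q\colon(Z,N)\to(T,W)$ of degree one. The manifold $N$ is the union of $T^3_0\times S^{n-3}$ and $S^2\times T^{n-2}_0$ along the simply connected manifold $S^2\times S^{n-3}$. So $q|_N$ induces an isomorphism of $\pi_1(N)$ with $\pi_1(W)=\Z^3*\Z^{n-2}$. As $W$ is aspherical of dimension $n-2$, the manifold $N$ is rationally inessential.

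Our obstruction is a functional cup product. Let $\kappa_1$, $\kappa_2$ be singular cocycles on $T$ that represent the pullbacks of the orientation classes of the two factors. Since $H^{n+1}(W)=0$, we can fix an $n$-cochain $w$ on $T$ with $\delta w=\kappa_1\cup\kappa_2$ on $W$. Suppose that $h\colon X\to W$ is a map for which both $h^*\kappa_i$ are exact. Choose $x$ with $\delta x=h^*\kappa_1$, and set
$$
\lambda(h)=[x\cup h^*\kappa_2-h^*w]\in H^n(X)\ .
$$
This class does not depend on $x$, because $h^*\kappa_2$ is exact. It is natural in $X$, and hence it depends only on the homotopy class of $h$.

Both $q^*\kappa_i$ are exact on $Z$. Choosing $x$ on all of $Z$, we find
$$
\langle\lambda(q|_N),[N]\rangle=\langle q^*(\kappa_1\cup\kappa_2-\delta w),[Z,N]\rangle=\langle\kappa_1\cup\kappa_2,[T]\rangle=\pm1\ .
$$

Now suppose that $f\colon X_1\times X_2\to N$ has non-zero degree, with both factors of positive dimension. The images of the $\pi_1(X_i)$ commute and generate a subgroup of finite index. In $\Z^3*\Z^{n-2}$ the centralizers of non-trivial elements are abelian, and there is no abelian subgroup of finite index. So one of the images is trivial, say that of $\pi_1(X_2)$. Then $q\circ f$ is homotopic to the projection to $X_1$ followed by a map $h\colon X_1\to W$. The projection is injective in cohomology, so both $h^*\kappa_i$ are exact. Thus $f^*\lambda(q|_N)$ is the pullback of $\lambda(h)\in H^n(X_1)=0$. This contradicts $\deg(f)\neq 0$.
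\end{proof}

\section{Final remarks}\label{s:final}

\subsection{}
By Theorems~\ref{t:products} and~\ref{t:bundles}, domination of a four-manifold by products or by circle bundles depends only on the fundamental group, the class $\alpha$ and the Euler characteristic. The three invariants are all needed. For example, $T^4\#\CP^2$ is dominated by a product but not by a circle bundle. A four-manifold with fundamental group $\Z^5$ is dominated by a product if and only if it is rationally inessential, since Lemma~\ref{l:structure} excludes case (2) otherwise.

A product $S^1\times Y$ has self-maps of degree two. So Proposition~\ref{p:iness} also shows that every finite functorial semi-norm on homology vanishes on the fundamental classes of rationally inessential four-manifolds. For simply connected four-manifolds this is due to Crowley and L\"oh~\cite{CL}.

\subsection{}
Algebraic geometers ask which varieties admit a dominant rational map from a product of curves, see Schoen~\cite{Sc}. Although such maps need not be continuous, our results apply to them.

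\begin{cor}
Let $N$ be a rationally essential smooth complex projective surface which admits a dominant rational map from a product of two curves. Then $\pi_1(N)$ is virtually abelian or virtually a product of two surface groups. More precisely, $N$ satisfies {\rm (3)} or {\rm (4)} of Theorem~\ref{t:products}.
\end{cor}
\begin{proof}
Resolving the indeterminacy, we see that $N$ is dominated by an iterated blow-up $X$ of a product of smooth projective curves. Then $X$ is rationally essential, so both curves have positive genus. By Proposition~\ref{p:surfcon}, $X$ is dominated by a product of two surfaces, and hence so is $N$. Now apply Proposition~\ref{p:surfobs}.
\end{proof}

For quotients of products of curves by diagonal actions of finite groups, a structure theorem for the fundamental group was proved by Bauer, Catanese, Grunewald and Pignatelli~\cite{BCGP}. The corollary allows arbitrary dominant rational maps, at the cost of assuming rational essentialness.

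\subsection{}\label{ss:dim}
In the situation of Lemma~\ref{l:structure} we have $H_i(\pi)=0$ for $i\geq 5$. By the Gysin sequence, the cap product with the Euler class then maps $H_{i+2}(G)$ onto $H_i(G)$ for all $i\geq 4$. If $G$ has finite rational homological dimension, it follows that $H_4(G)=0$, and the condition on $\alpha(N')$ in Theorem~\ref{t:bundles} holds automatically. We do not know whether this condition can fail at all when $\chi(N)=0$. For it to fail, the Euler class of $\pi\to G$ would have to be non-nilpotent, and the existence of such extensions is the subject of a conjecture of Burghelea~\cite{Bu}.

\end{document}
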